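# Perforated Helmholtz resonators by orthogonal projection: a short proof of the Chechkin–Gadyl'shin theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chechkin and Gadyl'shin proved that, in two scaling regimes, a cavity in $\mathbb R^3$ with a finely perforated wall decouples from its exterior, and that every eigenfrequency of the closed cavity is a limit of scattering poles. We give a short, self-contained proof. We write the problem as $(I-P_\varepsilon K(k))u=P_\varepsilon g$, where $P_\varepsilon$ is an orthogonal projection and $K(k)$ is an explicit entire family of compact operators that does not depend on the perforation. The projections converge by the Sobolev trace inequality in one regime and by a cut-off in the other. One Cauchy integral then produces the poles. A final section proves the other five theorems of their paper and corrects one constant.

## 1. The theorem

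### 1.1. Setting

Let $\Omega\subset\mathbb R^3_-=\{x_3<0\}$ be a bounded domain with smooth boundary $\Gamma$. Let $\Gamma_1\ne\emptyset$ be the interior of $\Gamma\cap\{x_3=0\}$ in the plane $\{x_3=0\}$, and let $\Gamma_2=\Gamma\setminus\overline{\Gamma_1}$. Let $\omega$ be a bounded smooth domain in that plane. Given $\delta=\delta(\varepsilon)\to0$, put
$$
L=2\delta\,\mathbb Z^2\times\{0\},\qquad
\Gamma^D=\Gamma_1\cap\bigcup_{z\in L}(z+\varepsilon\delta\,\omega),\qquad
\Gamma^S=\Gamma_1\setminus\overline{\Gamma^D},\qquad
p=\lim_{\varepsilon\to0}\frac\varepsilon\delta .
$$

We take $\mathbb R^3\setminus\overline\Omega$ to be connected, as [CG] tacitly does in its uniqueness statement, Proposition 7.1. Nothing is lost. A bounded component would be enclosed by $\Gamma_2$, would carry a separate Dirichlet problem independent of $\varepsilon$, and could be discarded.

There are two cases. The index $\varepsilon=0$ denotes the limit problem.

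* **Case (D): $p=\infty$.** We require $u=0$ on $\Gamma_2\cup\Gamma^D$, and the aperture is $\Gamma^S$. In the limit problem, $u=0$ on $\Gamma$.
* **Case (N): $p=0$.** We require $u=0$ on $\Gamma_2$ and $\partial_3u=0$ on both sides of $\Gamma^S$, and the aperture is $\Gamma^D$. In the limit problem, $u=0$ on $\Gamma_2$ and $\partial_3u=0$ on both sides of $\Gamma_1$.

As in [CG], these conditions are understood weakly. The test functions are as follows.

* In case (D), $\mathcal D_\varepsilon$ consists of the functions in $C_c^\infty(\mathbb R^3)$ that vanish near $\Gamma_2\cup\Gamma^D$. The space $\mathcal D_0$ consists of those that vanish near $\Gamma$.
* In case (N), $\mathcal D_0$ consists of the functions of bounded support that are smooth up to $\Gamma$ from each side and vanish near $\Gamma_2$. The space $\mathcal D_\varepsilon$ consists of those that are also smooth across $\Gamma^D$.

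For a ball $B\supset\overline\Omega$ centred at $0$, let
$$X=H^1(B\setminus\Gamma)=H^1(\Omega)\oplus H^1(B\setminus\overline\Omega),$$
and let $V_\varepsilon$ be the closure of $\mathcal D_\varepsilon|_B$ in $X$. Gradients are always taken off $\Gamma$.

Let $F\in L^2(\mathbb R^3)$ have bounded support, and let $\operatorname{Im}k\ge0$. An *outgoing solution* of $(\Delta+k^2)u=F$ is a function $u$ that belongs to $V_\varepsilon$ for every such $B$ and satisfies
$$
\int(\nabla u\cdot\nabla\bar\varphi-k^2u\bar\varphi)=-\int F\bar\varphi\qquad(\varphi\in\mathcal D_\varepsilon),\tag{1}
$$
$$
u=O(r^{-1}),\qquad \partial_ru-iku=o(r^{-1})\qquad(r=|x|\to\infty).\tag{2}
$$
For $\varepsilon=0$ this splits into independent problems in $\Omega$ and outside $\Omega$. The *cavity eigenvalues* are the eigenvalues of $-\Delta$ in $\Omega$ with the limit boundary conditions. They are positive.

**Theorem A** ([CG, Theorems 1.6 and 1.7]). *In both cases (D) and (N), the following hold.*

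1. *For small $\varepsilon>0$ and all $k$ with $\operatorname{Im}k\ge0$ there is a unique outgoing solution $u_\varepsilon(k)$. It continues meromorphically to $k\in\mathbb C$, and all its poles lie in $\operatorname{Im}k<0$.*
2. *If $\operatorname{Im}k\ge0$ and $k^2$ is not a cavity eigenvalue, the limit problem has a unique outgoing solution $u_0(k)$. Moreover $u_\varepsilon(k)\to u_0(k)$ strongly in $H^1(B\setminus\Gamma)$ for every $B$.*
3. *Let $k_0^2$ be a cavity eigenvalue with eigenfunction $\psi$, and suppose $\int_\Omega F\bar\psi\neq0$. Then $u_\varepsilon$ has a pole $\tau_\varepsilon$ with $\operatorname{Im}\tau_\varepsilon<0$ and $\tau_\varepsilon\to k_0$.*

The solutions have no jump across $\Gamma$ in case (D), and none across $\Gamma_2$ in case (N). So the convergence in part 2 is in $H^1(B)$ and $H^1(B\setminus\overline{\Gamma_1})$ respectively, as in [CG]. In [CG], "pole" means a pole of the operator $F\mapsto u_\varepsilon(k)$. That statement follows from part 3 by taking $F=\psi$, extended by zero.

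### 1.2. Previous work

The homogenized problems in bounded domains are classical. See Marchenko–Khruslov [MK], Cioranescu–Murat [CM] and Damlamian–Li [DL]. Later treatments include periodic unfolding [CDGO] and operator estimates for the Neumann sieve [K].

The only complete proof of Theorem A that I know is the original one. It has three stages.

* A periodic Green function is matched with a capacitary potential to find the asymptotics of a Steklov eigenvalue in a cell.
* This result and a capacitary corrector are used to homogenize two problems in bounded domains.
* Their solution operators are inserted into $\varepsilon$-dependent parametrices. An injectivity lemma and a theorem on continuity of poles are then taken from other works.

There are more recent methods for neighbouring problems. Menegatti–Rondi [MR] and Chandler-Wilde–Hewett–Moiola–Besson [CHMB] derive convergence of scattered fields at real frequencies from Mosco convergence [Mo]. Rösler–Stepanenko [RS] prove convergence of resonances for planar Dirichlet obstacles, using Mosco convergence, Neumann-to-Dirichlet maps, Hankel asymptotics and Gohberg–Sigal theory. Yusaini–Zhu [YZ] treat a planar resonator with one aperture and a simple eigenvalue by complex scaling and a Grushin problem. They also obtain full asymptotic expansions, which we do not attempt.

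### 1.3. What is new

The contribution is the proof, which makes three simplifications.

* **No cell problem is solved.** Theorem A needs neither capacity nor matched asymptotics. Only the area of the patches enters in case (D), and only their diameter in case (N).
* **All dependence on $\varepsilon$ is in one orthogonal projection.** Both cases and all frequencies are handled by one equation. We need no preliminary homogenization theorem, no $\varepsilon$-dependent parametrix and no special functions.
* **The poles come from a scalar Cauchy integral.** No perturbation theorem for poles is used, and multiple eigenvalues need no extra argument. The proof also shows that every source not orthogonal to the eigenspace excites a nearby pole.

The individual devices have precedents. Strong convergence of projections is equivalent to Mosco convergence of their ranges. Bounding capacity below by measure through a Sobolev inequality is classical [Ma]. The truncation in §3 is a form of the overlapping method of Jami–Lenoir [JL]; see [LVH] for variational formulations of resonance problems.

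### 1.4. Standard facts used

Besides Green's formula and basic Sobolev space theory (traces, density and compact embeddings), the proof of Theorem A uses three textbook results.

**Sobolev–Poincaré trace inequality** [Ma]. Let $\sigma=(-1,1)^2$ be the top face of the box $Y=\sigma\times(-1,0)$. For $v\in H^1(Y)$ and $m=\frac14\int_\sigma v$,
$$
\|v-m\|_{L^4(\sigma)}+\|v-m\|_{L^2(Y)}\le C\|\nabla v\|_{L^2(Y)}.\tag{3}
$$

**Rellich's lemma** [CK, Ch. 2]. Suppose $k\in\mathbb R\setminus\{0\}$, $(\Delta+k^2)u=0$ outside a ball, and $\int_{|x|=R}|u|^2\to0$ as $R\to\infty$. Then $u=0$ outside that ball. We also use that solutions of $(\Delta+k^2)u=0$ are real analytic.

**Analytic Fredholm theorem** [ReS, Theorem VI.14]. Let $A(k)$ be an entire family of compact operators on a Hilbert space, with $I-A(k)$ invertible for one $k$. Then $I-A(k)$ is invertible outside a closed discrete set, and its inverse is meromorphic.

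## 2. The projections converge

Let $P_\varepsilon$ be the orthogonal projection of $X$ onto $V_\varepsilon$.

**Lemma 1.** *In both cases, $P_\varepsilon g\to P_0g$ for every $g\in X$.*

*Proof in case (D).* Suppose $v\in H^1(Y)$ vanishes on $\varepsilon\omega\subset\sigma$. On that set $v-m=-m$, so (3) gives
$$|m|\,(\varepsilon^2|\omega|)^{1/4}\le C\|\nabla v\|_{L^2(Y)}.$$
Hence
$$
\int_\sigma|v|^2=4|m|^2+\int_\sigma|v-m|^2\le\frac C\varepsilon\int_Y|\nabla v|^2 .
$$

Now let $v\in\mathcal D_\varepsilon$. By continuity it vanishes on $\overline{\Gamma_2}=\Gamma\setminus\Gamma_1$. Extend $v|_\Omega$ by zero to $\mathbb R^3_-$. The extension is in $H^1$, and its trace vanishes outside $\Gamma_1$ and on $\Gamma^D$. It therefore vanishes on every patch $z+\varepsilon\delta\omega$. Rescale the last inequality to the cells $z+\delta Y$, sum over $z\in L$, and pass to the closure. This gives
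$$
\int_\Gamma|v|^2\le C\,\frac\delta\varepsilon\int_\Omega|\nabla v|^2\qquad(v\in V_\varepsilon).\tag{4}
$$

We have $V_0\subset V_\varepsilon\subset H^1(B)$ and $V_0=\{v\in H^1(B):v|_\Gamma=0\}$. So $y_\varepsilon=(P_\varepsilon-P_0)g$ is the projection of $g$ onto $V_\varepsilon\cap V_0^\perp$, and it is bounded. Since $\delta/\varepsilon\to0$, (4) shows that each weak limit point of $y_\varepsilon$ has zero trace on $\Gamma$. Such a point lies in $V_0\cap V_0^\perp=\{0\}$. Thus $y_\varepsilon\rightharpoonup0$, and $\|y_\varepsilon\|_X^2=(y_\varepsilon,g)_X\to0$.

*Proof in case (N).* Fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $\overline\omega$, and set
$$\theta_\varepsilon(x)=\sum_{z\in L}\chi\Big(\frac{x-z}{\varepsilon\delta}\Big).$$
For small $\varepsilon$ the terms have disjoint supports. Each has squared $H^1$ norm $O(\varepsilon\delta)$, and $O(\delta^{-2})$ of the supports meet $B$. Hence $\|\theta_\varepsilon\|^2_{H^1(B)}=O(\varepsilon/\delta)\to0$.

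For $\varphi\in\mathcal D_0$ we have $(1-\theta_\varepsilon)\varphi\in\mathcal D_\varepsilon$ and $(1-\theta_\varepsilon)\varphi\to\varphi$ in $X$. So $P_\varepsilon\varphi\to\varphi$, and by density this holds for all $\varphi\in V_0$. Since $V_\varepsilon\subset V_0$, we get $P_\varepsilon g=P_\varepsilon P_0g\to P_0g$. ∎

## 3. One equation for all the problems

Call $(\varepsilon,k)$ *regular* if $\operatorname{Im}k\ge0$ and one of the following holds:

* $\varepsilon>0$ and the aperture is nonempty, which is the case for all small $\varepsilon$;
* $\varepsilon=0$ and $k^2$ is not a cavity eigenvalue.

We first recall the classical uniqueness argument.

**Lemma 2.** *If $(\varepsilon,k)$ is regular and $F=0$, every outgoing solution is zero.*

*Proof.* Green's formula and (2) give, as $R\to\infty$,
$$
\int_{|x|<R}\big(|\nabla u|^2-k^2|u|^2\big)-ik\int_{|x|=R}|u|^2=o(1).
$$
If $k=0$, then $\nabla u=0$, so $u$ vanishes near infinity by (2). Otherwise multiply by $-\bar k$ and take imaginary parts:
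$$
\operatorname{Im}k\int_{|x|<R}\big(|\nabla u|^2+|k|^2|u|^2\big)+|k|^2\int_{|x|=R}|u|^2=o(1).
$$
Again $u$ vanishes near infinity. This is immediate if $\operatorname{Im}k>0$, and it follows from Rellich's lemma if $k$ is real.

By analyticity $u=0$ outside $\overline\Omega$. If $\varepsilon>0$, then $u$ is analytic across the aperture, so it also vanishes in $\Omega$. If $\varepsilon=0$, it vanishes in $\Omega$ because $k^2$ is not a cavity eigenvalue. ∎

Fix a ball $B$ containing $\overline\Omega\cup\operatorname{supp}F$. Choose $\eta\in C^\infty(\mathbb R^3)$ equal to $0$ near $\overline\Omega\cup\operatorname{supp}F$ and to $1$ near $\mathbb R^3\setminus B$. For $u\in X$ and $k\in\mathbb C$, define two functions on $\mathbb R^3$:
$$
T_ku=-\frac{e^{ik|x|}}{4\pi|x|}*\big(2\nabla\eta\cdot\nabla u+u\,\Delta\eta\big),
\qquad E_ku=(1-\eta)u+T_ku .
$$
Then
$$(\Delta+k^2)T_ku=2\nabla\eta\cdot\nabla u+u\,\Delta\eta,\tag{5}$$
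and the right side is supported in a fixed compact subset of $B$. So $T_ku$ is smooth near $\mathbb R^3\setminus B$, and it satisfies (2) when $\operatorname{Im}k\ge0$. The kernel and its gradient are entire in $k$ with values in $L^1_{\rm loc}$. Hence $E_k:X\to H^1(B'\setminus\Gamma)$ is an entire family of bounded operators for every ball $B'$.

Define $g\in X$ and $K(k):X\to X$ by requiring, for all $v\in X$,
$$
(g,v)_X=-\int_BF\bar v,
$$
$$
(K(k)u,v)_X=(1+k^2)\int_Bu\bar v+\int_{\partial B}\big[\partial_rT_ku+(1-ik)(T_ku-u)\big]\bar v .
$$
Thus $K(k)=J^*M(k)$. Here $J:X\to L^2(B)\oplus L^2(\partial B)$ is the compact map $v\mapsto(v,v|_{\partial B})$. The operator $M(k)$ is bounded and entire, because the kernel of $T_k$ is smooth between $\operatorname{supp}\nabla\eta$ and $\partial B$. So $K(k)$ is compact and entire. None of $g$, $K(k)$, $E_k$ depends on $\varepsilon$.

**Lemma 3.** *If $(\varepsilon,k)$ is regular, then $I-P_\varepsilon K(k)$ is invertible on $X$, and the unique outgoing solution is*
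$$
u_\varepsilon(k)=E_k\,\big(I-P_\varepsilon K(k)\big)^{-1}P_\varepsilon g.\tag{6}
$$

*Proof.* Suppose $u\in X$ satisfies $(I-P_\varepsilon K(k))u=P_\varepsilon g$. Then $u\in V_\varepsilon$, and for all $v\in V_\varepsilon$,
$$
\int_B(\nabla u\cdot\nabla\bar v-k^2u\bar v)-\int_{\partial B}\big[\partial_rT_ku+(1-ik)(T_ku-u)\big]\bar v=-\int_BF\bar v .
$$
So (1) holds for test functions supported in $B$, and $(\partial_r+1-ik)(u-T_ku)=0$ weakly on $\partial B$.

Put $h=\eta u-T_ku\in H^1(B)$. Since $\eta$ vanishes near $\Gamma\cup\operatorname{supp}F$, (5) gives
$$(\Delta+k^2)h=0\ \text{ in all of }B,\qquad(\partial_r+1-ik)h=0\ \text{ on }\partial B.$$
Therefore
$$
\int_B\big(|\nabla h|^2-k^2|h|^2\big)+(1-ik)\int_{\partial B}|h|^2=0 .
$$
If $k=0$, this forces $h=0$. Otherwise multiply by $-\bar k$ and take imaginary parts. All terms are then nonnegative, and the boundary integral has coefficient $\operatorname{Im}k+|k|^2>0$. So $h=0$ on $\partial B$, and hence $\partial_rh=0$ there. The extension of $h$ by zero thus solves the Helmholtz equation in $\mathbb R^3$, and $h=0$ by analyticity.

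It follows that $E_ku=u$ in $B$. Also $E_ku=T_ku$ near $\mathbb R^3\setminus B$. These two open regions cover $\mathbb R^3$, so $E_ku$ is an outgoing solution.

Applying this with $F=0$ and using Lemma 2, we see that $I-P_\varepsilon K(k)$ is injective. By the Fredholm alternative it is invertible. Then (6) is an outgoing solution, and it is unique by Lemma 2. ∎

## 4. Proof of Theorem A

**Part 1.** Let $\varepsilon\ge0$ be small. The pair $(\varepsilon,i)$ is regular. By Lemma 3 and the analytic Fredholm theorem, $I-P_\varepsilon K(k)$ is invertible outside a closed discrete set $Z_\varepsilon$, and (6) is meromorphic in $\mathbb C$. For $\varepsilon>0$, Lemma 3 gives $Z_\varepsilon\subset\{\operatorname{Im}k<0\}$.

**Part 2.** Since $P_\varepsilon\to P_0$ strongly and $K(k)$ is compact,
$$\|P_\varepsilon K(k)-P_0K(k)\|\to0 .$$
This is locally uniform in $k$, because $K$ is norm continuous and $\|P_\varepsilon\|\le1$.

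Let $\Lambda\subset\mathbb C\setminus Z_0$ be compact. By the Neumann series, $(I-P_\varepsilon K(k))^{-1}$ exists on $\Lambda$ for small $\varepsilon$, and it converges in norm to $(I-P_0K(k))^{-1}$ uniformly on $\Lambda$. Also $P_\varepsilon g\to P_0g$. So (6) gives, for every ball $B'$,
$$
u_\varepsilon(k)\to u_0(k)\quad\text{in }H^1(B'\setminus\Gamma),\ \text{uniformly for }k\in\Lambda.\tag{7}
$$
If $(0,k)$ is regular, then $k\notin Z_0$ by Lemma 3, and we may take $\Lambda=\{k\}$.

**Part 3.** Consider the scalar meromorphic functions
$$s_\varepsilon(k)=\int_\Omega u_\varepsilon(k)\,\bar\psi .$$
The extension of $\psi$ by zero lies in $V_0$. Testing the limit problem with it gives
$$s_0(k)=\frac1{k^2-k_0^2}\int_\Omega F\bar\psi$$
for $\operatorname{Im}k>0$, and hence for all $k$ by continuation.

For every sufficiently small $\rho>0$, the circle $|k-k_0|=\rho$ avoids $Z_0$. By (7),
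$$
\oint_{|k-k_0|=\rho}s_\varepsilon(k)\,dk\ \longrightarrow\ \frac{\pi i}{k_0}\int_\Omega F\bar\psi\ \ne0 .
$$
So for all small $\varepsilon$ the function $s_\varepsilon$, and with it $u_\varepsilon$, has a pole inside the circle. Let $\tau_\varepsilon$ be a pole of $u_\varepsilon$ nearest to $k_0$. Since $\rho$ was arbitrary, $\tau_\varepsilon\to k_0$. By part 1, $\operatorname{Im}\tau_\varepsilon<0$. ∎

## 5. The other five theorems of [CG]

The proof of Theorem A is complete and uses nothing below. We add short proofs of the remaining results stated in §1 of [CG]. In this section we may take all functions to be real.

Let $U$ be the classical capacitary potential of $\omega$. It is harmonic in $\mathbb R^3_-$, has finite energy, equals $1$ on $\omega$, and satisfies $\partial_3U=0$ weakly on the rest of the plane. Moreover $0\le U\le1$, and
$$U=c_\omega r^{-1}+O(r^{-2})\qquad(r\to\infty),$$
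where the expansion may be differentiated. This defines the capacity $c_\omega>0$, normalized as in [CG]. Put $\mu=\pi c_\omega/2$.

**Theorem B.**

**(a)** ([CG, Theorems 1.4 and 1.5]) *Let $\widetilde\Omega\supset\overline\Omega$ be a bounded smooth domain, and let $F\in L^2(\widetilde\Omega)$. In case (D) or (N), let $u_\varepsilon$ solve $\Delta u=F$ with the conditions of §1.1 on $\Gamma$ and with $u=0$ on $\partial\widetilde\Omega$. Then $u_\varepsilon\to u_0$ in $H^1(\widetilde\Omega\setminus\Gamma)$.*

**(b)** ([CG, Theorem 1.1]) *Let $f\in L^2(\Omega)$ and $q\ge0$, and let $u_\varepsilon$ solve*
$$\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_2\cup\Gamma^D,\qquad\partial_3u+qu=0\ \text{ on }\Gamma^S.$$
*If $p=\infty$, then $u_\varepsilon$ converges in $H^1(\Omega)$ to the solution with $u=0$ on $\Gamma$.*

**(c)** ([CG, Theorem 1.2]) *If $p<\infty$, the same $u_\varepsilon$ converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to the solution with $u=0$ on $\Gamma_2$ and $\partial_3u+(q+\mu p)u=0$ on $\Gamma_1$. If $p=0$, it converges strongly in $H^1(\Omega)$.*

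**(d)** ([CG, Theorem 1.3]) *Let $\lambda_\varepsilon$ be the infimum of $\int_{\sigma\times(-\infty,0)}|\nabla v|^2\big/\int_\sigma v^2$ over finite-energy functions vanishing on $\varepsilon\omega$. Then $\lambda_\varepsilon=\mu\varepsilon+o(\varepsilon)$.*

The arXiv version of [CG] prints the coefficient in (c) as $q+c_\omega p$. A factor $\pi/2$ is missing there; it does appear in Theorem 1.3 and Lemma 4.2 of that paper.

### Proof of (a) and (b)

For (a), let $X$ consist of the functions in $H^1(\widetilde\Omega\setminus\Gamma)$ that vanish on $\partial\widetilde\Omega$ and on both sides of $\Gamma_2$. Give it the inner product $\int\nabla u\cdot\nabla v$. Let $V_\varepsilon$ be the closure of the functions in $\mathcal D_\varepsilon$ supported in $\widetilde\Omega$.

For (b), let $X$ be the closure in $H^1(\Omega)$ of the smooth functions vanishing near $\Gamma_2$. Give it the inner product
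$$a(u,v)=\int_\Omega\nabla u\cdot\nabla v+q\int_{\Gamma_1}uv.$$
Let $V_\varepsilon$ be the closure of $\mathcal D_\varepsilon|_\Omega$, with $\mathcal D_\varepsilon$ as in case (D).

In both settings the norm is equivalent to the $H^1$ norm, and the proof of Lemma 1 applies unchanged. The weak solution is $P_\varepsilon g$, where $g$ represents the functional $v\mapsto-\int Fv$ in (a) and $v\mapsto-\int fv$ in (b). Hence it converges to $P_0g$. ∎

### A cell identity

Parts (c) and (d) both follow from identity (9) below.

If $\phi\in H^1(\mathbb R^3_-)$ has bounded support and equals a constant $t$ on $\omega$, then
$$\int_{\mathbb R^3_-}\nabla U\cdot\nabla\phi=2\pi c_\omega t=4\mu t.\tag{8}$$
Indeed, the integral vanishes when $t=0$, so it depends only on $t$. To evaluate it, take $\phi=t$ on a large half-ball and compute the flux of $U$ through the hemisphere.

Fix $\zeta\in C_c^\infty(\{|x|<1\})$ with $\zeta=1$ for $|x|\le\frac12$. Put $U_\varepsilon=U(\cdot/\varepsilon)$ and $w=1-\zeta U_\varepsilon$. Then $w=0$ on $\varepsilon\omega$, and $\int_\sigma(w-1)^2\to0$ by dominated convergence. Since $\omega$ is smooth, $w$ is an $H^1(Y)$-limit of smooth functions that vanish near $\varepsilon\overline\omega$ and equal $1$ near the other five faces of $Y$.

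Let $v\in H^1(Y)$ vanish on $\varepsilon\omega$, and let $m=\frac14\int_\sigma v$. The product rule gives
$$
\int_Y\nabla w\cdot\nabla v=-\int_Y\nabla U_\varepsilon\cdot\nabla\big(\zeta(v-m)\big)+\int_Y\nabla\zeta\cdot\big((v-m)\nabla U_\varepsilon-U_\varepsilon\nabla v\big).
$$
By (8) and scaling, the first term on the right equals $4\mu\varepsilon m$. On the support of $\nabla\zeta$, both $U_\varepsilon$ and $\nabla U_\varepsilon$ are $O(\varepsilon)$. So (3) yields, uniformly in $v$,
$$
\int_Y\nabla w\cdot\nabla v=\mu\varepsilon\int_\sigma v+O(\varepsilon)\,\|\nabla v\|_{L^2(Y)}.\tag{9}
$$
Taking $v=w$ gives
$$\|\nabla w\|^2_{L^2(Y)}=4\mu\varepsilon\,(1+o(1)).\tag{10}$$

### Proof of (d)

Extend $w$ by $1$ below $Y$. By (10), $\lambda_\varepsilon\le\mu\varepsilon(1+o(1))$.

Conversely, let $v$ be admissible. Then (9), (10) and the Cauchy–Schwarz inequality give
$$4\mu\varepsilon|m|\le(4\mu\varepsilon)^{1/2}(1+o(1))\,\|\nabla v\|_{L^2(Y)}.$$
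Together with (3), this gives
$$
\int_\sigma v^2=4m^2+\int_\sigma(v-m)^2\le\Big(\frac{1+o(1)}{\mu\varepsilon}+C\Big)\int_Y|\nabla v|^2 .
$$
Hence $\lambda_\varepsilon\ge\mu\varepsilon(1+o(1))$. ∎

### Proof of (c)

We use oscillating test functions, following Tartar and Cioranescu–Murat [CM]. Keep $X$, $a$ and $V_\varepsilon$ from the proof of (b).

Put $W_\varepsilon(x)=w((x-z)/\delta)$ on each cell $z+\delta Y$, and $W_\varepsilon=1$ for $x_3\le-\delta$. Only $O(\delta^{-2})$ cells meet $\Omega$, so (10) gives $\|\nabla W_\varepsilon\|^2_{L^2(\Omega)}=O(\varepsilon/\delta)=O(1)$. Also $W_\varepsilon\to1$ in $L^2(\Omega)$. Hence $W_\varepsilon\rightharpoonup1$ in $H^1(\Omega)$, and $W_\varepsilon\to1$ in $L^2(\Gamma_1)$.

Extend $v\in V_\varepsilon$ by zero as in Lemma 1. Rescale (9) to each cell and sum, using the Cauchy–Schwarz inequality on the error terms:
$$
\int_\Omega\nabla W_\varepsilon\cdot\nabla v=\mu\frac\varepsilon\delta\int_{\Gamma_1}v+O(\varepsilon\delta^{-1/2})\,\|\nabla v\|_{L^2(\Omega)}.\tag{11}
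$$
Here $\varepsilon\delta^{-1/2}\to0$, because $p<\infty$.

The identity $a(u_\varepsilon,u_\varepsilon)=-\int fu_\varepsilon$ bounds $u_\varepsilon$ in $X$. Take any sequence along which $u_\varepsilon\rightharpoonup u$ in $X$. The convergence is then strong in $L^2(\Omega)$ and in $L^2(\Gamma_1)$.

Let $\varphi$ be smooth and vanish near $\Gamma_2$. Testing the equation with $\varphi W_\varepsilon\in V_\varepsilon$ gives
$$
\int_\Omega W_\varepsilon\nabla u_\varepsilon\cdot\nabla\varphi
+\int_\Omega\nabla W_\varepsilon\cdot\nabla(\varphi u_\varepsilon)
-\int_\Omega u_\varepsilon\nabla\varphi\cdot\nabla W_\varepsilon
+q\int_{\Gamma_1}u_\varepsilon\varphi W_\varepsilon=-\int_\Omega f\varphi W_\varepsilon .
$$
By (11), the second integral tends to $\mu p\int_{\Gamma_1}u\varphi$. The third tends to $0$, since $\nabla W_\varepsilon\rightharpoonup0$. Thus
$$
\int_\Omega\nabla u\cdot\nabla\varphi+(q+\mu p)\int_{\Gamma_1}u\varphi=-\int_\Omega f\varphi .
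$$
This determines $u\in X$ uniquely, so the whole family converges weakly.

If $p=0$, then $a(u_\varepsilon,u_\varepsilon)=-\int fu_\varepsilon\to-\int fu=a(u,u)$, so the convergence is strong. ∎

## References

[CG] G. A. Chechkin, R. R. Gadyl'shin, *On boundary-value problems for the Laplacian in bounded and in unbounded domains with perforated boundaries*, arXiv:math-ph/0303008 (2003). Theorem numbers refer to this version.

[CDGO] D. Cioranescu, A. Damlamian, G. Griso, D. Onofrei, *The periodic unfolding method for perforated domains and Neumann sieve models*, J. Math. Pures Appl. 89 (2008), 248–277.

[CHMB] S. N. Chandler-Wilde, D. P. Hewett, A. Moiola, J. Besson, *Boundary element methods for acoustic scattering by fractal screens*, arXiv:1909.05547.

[CK] D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, Springer.

[CM] D. Cioranescu, F. Murat, *A strange term coming from nowhere*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.

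[DL] A. Damlamian, Li Ta-tsien, *Boundary homogenization for elliptic problems*, J. Math. Pures Appl. 66 (1987), 351–361.

[JL] A. Jami, M. Lenoir, *A variational formulation for exterior problems in linear hydrodynamics*, Comput. Methods Appl. Mech. Engrg. 16 (1978), 341–359.

[K] A. Khrabustovskyi, *Operator estimates for Neumann sieve problem*, arXiv:2209.08775.

[LVH] M. Lenoir, M. Vullierme-Ledard, C. Hazard, *Variational formulations for the determination of resonant states in scattering problems*, SIAM J. Math. Anal. 23 (1992), 579–608.

[Ma] V. G. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[MK] V. A. Marchenko, E. Ya. Khruslov, *Boundary Value Problems in Domains with a Fine-Grained Boundary* (Russian), Naukova Dumka, Kiev, 1974.

[Mo] U. Mosco, *Convergence of convex sets and of solutions of variational inequalities*, Adv. Math. 3 (1969), 510–585.

[MR] G. Menegatti, L. Rondi, *Stability for the acoustic scattering problem for sound-hard scatterers*, arXiv:1301.6996.

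[ReS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press.

[RS] F. Rösler, A. Stepanenko, *Computing scattering resonances of rough obstacles*, arXiv:2402.00846.

[YZ] A. Yusaini, X. Zhu, *Helmholtz resonators: degeneration, regularity and expansions*, arXiv:2612.16116.
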